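\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}

\title{\bf The least error with which imprecise dynamic measurements reveal the volume fraction of a two-phase material}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The volume fraction of a two-phase material is proportional to the mass of a measure on $[-1,1]$, and the response at each frequency gives one value of the associated Markov function. Mattei, Milton and Putinar recovered the mass from $m$ exact values with relative error $2/(2d_{\min})^m$, assuming that the distance $d_{\min}$ from the points to the interval exceeds $1/2$. We find the least possible error for arbitrary complex points, arbitrary relative tolerances on the values, and arbitrary, possibly nonlinear, methods. It equals $2h/(1+h^2)$, where $h$ solves an extremal problem for functions bounded by one in the disk. For exact values this reduces to a classical Chebyshev deviation. A linear formula, which corresponds to a single driving field, attains the optimum when the inexact values are taken at real points. Otherwise it may lose a logarithmic factor, whose worst size we determine, including the leading constant. We also give explicit, nearly optimal driving fields, and the sharp exponent of convergence in terms of both the tolerance and the number of frequencies, for every compact set of accessible points. The method extends to moments of the measure and to the response at a new frequency.
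\end{abstract}

\section{Introduction}

When the phases of a composite respond differently at different frequencies, a time-dependent applied field probes the same geometry at several contrasts at once. Mattei, Milton and Putinar \cite{MMP1} used this to design sums of $m$ exponentials whose response at one instant is nearly proportional to the volume fraction, whatever the geometry. Their error is exponentially small in $m$ if the contrasts stay far enough from the spectrum. Later \cite{MMP2} they obtained the volume fraction exactly from a continuum of frequencies, when the contrasts trace a curve around the spectrum. Other approaches invert bounds on the effective moduli \cite{CG} or use analytic continuation from an arc \cite{Ch}.

The signals of \cite{MMP1} generally rely on cancellation between large terms. An error of one percent in each amplitude can then outweigh the quantity sought. One therefore wants the best accuracy obtainable from given frequencies at a given precision, and a way to achieve it.

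Our first aim is to find this accuracy exactly, with no hypothesis on the location of the points. This is Theorem 1. Our second aim is to decide how much of it a single signal can deliver (Theorem 2), and how the signal and its frequencies should be chosen (Theorems 3 and 4). Theorem 5 gives the least possible absolute error in the volume fraction of an actual composite, and Theorem 6 concerns the response at a new frequency.

For exact values and linear formulas the optimum follows from a classical theorem, which we recall in Section 2 and do not claim as new. Our results contain it as a limiting case. They rest on the observation that, for two Markov functions, relative discrepancy at every point is measured exactly by the modulus of one bounded analytic function.

\section{The approximation problem for Markov functions whose values carry errors}

For a nonzero finite positive measure $\mu$ on $I=[-1,1]$, write
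\begin{equation}
F_\mu(z)=\int_{-1}^1\frac{d\mu(\lambda)}{\lambda-z},\qquad a(\mu)=\mu(I).
\end{equation}
Fix distinct points $z_1,\dots,z_m\in\C\setminus I$, $m\ge1$, and tolerances $0\le\delta_k<1$. We say that $y\in\C^m$ and $\mu$ are \emph{compatible} if
\begin{equation}\label{compat}
|y_k-F_\mu(z_k)|\le\delta_k|F_\mu(z_k)|,\qquad k=1,\dots,m.
\end{equation}
The least error with which the mass can be recovered is
\begin{equation}
E=\inf_{\hat a:\C^m\to\R}\ \sup_{(y,\mu)\text{ compatible}}\left|\frac{\hat a(y)}{a(\mu)}-1\right|.
\end{equation}
Let $L\ge E$ be the same infimum over linear formulas $\hat a(y)=\Re\sum\alpha_ky_k$. Then
\begin{equation}\label{L}
L=\inf_\alpha e(\alpha),\qquad
e(\alpha)=\max_{\lambda\in I}\left\{\left|\Re\sum_{k=1}^m\frac{\alpha_k}{\lambda-z_k}-1\right|+\sum_{k=1}^m\frac{\delta_k|\alpha_k|}{|\lambda-z_k|}\right\}.
\end{equation}
Indeed, integration shows that the error of the formula is at most $e(\alpha)$, and a point mass with suitably phased errors gives equality. We call the list of points \emph{symmetric} if it is closed under conjugation and conjugate points have equal tolerances.

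We use Joukowski's variable in the unit disk $\D$, and an increasing bijection $\Phi$ of $[0,1]$:
\begin{equation}
z_k=\tfrac12(\zeta_k+\zeta_k^{-1}),\quad 0<|\zeta_k|<1,\qquad
\Phi(x)=\frac{2x}{1+x^2},\qquad \eta_k=\Phi^{-1}(\delta_k).
\end{equation}

Theorem 1 of \cite{MMP1} concerns $\delta_k=0$. It gives constants with $|\sum\alpha_k/(\lambda-z_k)-1|\le2/(2d_{\min})^m$ on $I$, where $d_{\min}=\min_k\operatorname{dist}(z_k,I)>1/2$. As observed there, the best constants solve a weighted Chebyshev problem. The weight is the reciprocal square root of a positive polynomial, so that problem is one solved by Markov and Bernstein; see \cite[Addenda A]{Ach}, and \cite{BEZ} for rational systems. Extensions to other subsets of the line are in \cite{AZ,CSZ,ELY}. We shall need the coefficients, so we include the short derivation.

\begin{proposition}[Markov, Bernstein]
Let $\rho=\prod_k|\zeta_k|$. Then
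\[
\min_\alpha\max_{\lambda\in I}\left|\sum_{k=1}^m\frac{\alpha_k}{\lambda-z_k}-1\right|=\Phi(\rho),
\]
and the minimum is attained by
\begin{equation}\label{alpha}
\alpha_k=-\frac{(1-\zeta_k^2)(1-|\zeta_k|^2)}{2\zeta_k(1+\rho^2)}\prod_{j\ne k}\frac{\zeta_j(1-\bar\zeta_j\zeta_k)}{\zeta_j-\zeta_k}.
\end{equation}
\end{proposition}

\begin{proof}
Put $q(\lambda)=\prod(\lambda-z_k)$ and $A(w)=\prod(1-\zeta_kw)(1-\bar\zeta_kw)$. With $\lambda=(w+1/w)/2$,
\[
P(\lambda)=\frac{w^{-m}A(w)+w^mA(1/w)}{2^m(1+\rho^2)}
\]
is a real monic polynomial of degree $m$. Since $\lambda-z_k=-(1-\zeta_kw)(1-\zeta_k/w)/(2\zeta_k)$, on $|w|=1$ we have $|q|=|A|/(2^m\rho)$. Thus $P/|q|=\Phi(\rho)\cos\psi$, where $\psi=\arg(w^{-m}A(w))$ runs from $0$ to $-m\pi$ along the upper semicircle. So $P/|q|$ takes the values $\pm\Phi(\rho)$ alternately at $m+1$ points. If a monic $\tilde P$ of degree $m$ had $\max_I|\tilde P/q|<\Phi(\rho)$, then $P-\Re\tilde P$ would have degree less than $m$ and $m$ sign changes, which is impossible. The residues of $1-P/q$ are \eqref{alpha}, because $A(1/\zeta_k)=0$.
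\end{proof}

The ellipse $|\zeta|=r$ lies within distance $(r^{-1}-r)/2$ of $I$. Hence
\[
\Phi(\rho)<2\left(d_{\min}+\sqrt{1+d_{\min}^2}\right)^{-m}<2/(2d_{\min})^m,
\]
and for exact values the restriction $d_{\min}>1/2$ disappears.

Beyond this case, the closest results known to us are the following. For exact values, Nevanlinna--Pick theory \cite{KN} describes all compatible functions. A priori error bounds for their rational interpolants are given by Gragg \cite{Gr} and by Beckermann, Bisch and Luce \cite{BBL}, who show that the arcsine measure is the worst case for the relative error up to a small factor. For inexact values, power laws for analytic continuation are studied in \cite{DT} and, for Stieltjes functions, in \cite{GH}. In the theory of optimal recovery \cite{MR}, Osipenko \cite{O1,O2} treated bounded analytic functions with absolute errors at real points. We have not found an exact result for Markov functions with inexact values.

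\section{Relevance of the problem to the design of input signals}

In the systems considered in \cite{MMP1}, the input $u(t)=\sum\beta_ke^{-i\omega_k(t-t_0)}$ produces at time $t_0$ the output
\begin{equation}
v(t_0)=\sum_{k=1}^m\alpha_kF_\mu(z_k),\qquad z_k=z(\omega_k),\quad\alpha_k=\beta_kc(\omega_k).
\end{equation}
The functions $z(\omega)$ and $c(\omega)$ are known from the moduli of the phases. We have absorbed the system parameter $a_0$ of \cite{MMP1} into the measure, so $a(\mu)$ is proportional to the volume fraction.

Suppose the apparatus delivers $\beta_k(1+e_k)$ in place of $\beta_k$, where $|e_k|\le\delta_k$. This allows errors in both amplitude and phase. The reading $\Re v(t_0)$ then becomes $\Re\sum\alpha_ky_k$ with $y$ as in \eqref{compat}. So $L$ is the best accuracy of one signal read at one instant. The quantity $E$ is the best accuracy when each frequency is measured separately and the results are processed in any way whatever.

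\section{The exact solution of the problem}

Call an analytic function $b:\D\to\overline\D$ \emph{admissible} if $|b(\zeta_k)|\le\eta_k$ for all $k$. By the maximum principle it then maps into $\D$. Call an analytic function \emph{real} if its Taylor coefficients at $0$ are real. Maxima over admissible functions are attained, by Montel's theorem.

\begin{theorem}
For all distinct points $z_k\in\C\setminus I$ and all tolerances $\delta_k\in[0,1)$,
\begin{equation}\label{main}
E=\frac{2h}{1+h^2},\qquad h=\max\{|b(0)|:\ b\text{ real and admissible}\}.
\end{equation}
An optimal estimate is the harmonic mean of the infimum and the supremum of the masses compatible with $y$. The worst case occurs for
\begin{equation}\label{ystar}
y_k^*=-\sqrt{1-\delta_k^2}\;\frac{2\zeta_k}{1-\zeta_k^2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $W(t)=(1+t)/(1-t)$. For $z=(\zeta+1/\zeta)/2$ and $\lambda=\cos\phi$, set
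\begin{gather}
H_\mu(\zeta)=-\frac{1-\zeta^2}{2\zeta}F_\mu(z)=\int H_\lambda(\zeta)\,d\mu(\lambda),\\
H_\lambda(\zeta)=\frac{1-\zeta^2}{1-2\lambda\zeta+\zeta^2}=\frac{W(e^{i\phi}\zeta)+W(e^{-i\phi}\zeta)}2.\label{kernel}
\end{gather}
By Herglotz's theorem, $\mu\mapsto H_\mu$ is a bijection onto the real functions with positive real part in $\D$. Also $H_\mu(0)=a(\mu)$.

Take two measures, with functions $H_1,H_2$ and masses $a_1,a_2$, and define
\begin{equation}\label{b}
b=\frac{\sqrt{H_1}-\sqrt{H_2}}{\sqrt{H_1}+\sqrt{H_2}}
\end{equation}
with principal square roots. Their ratio has positive real part, so $|b|<1$, and $b$ is real. The parallelogram law gives, at every point of $\D$,
\begin{equation}\label{key}
\frac{|H_1-H_2|}{|H_1|+|H_2|}=\Phi(|b|).
\end{equation}
Thus $b$ is admissible exactly when
\begin{equation}\label{pair}
|H_1(\zeta_k)-H_2(\zeta_k)|\le\delta_k\big(|H_1(\zeta_k)|+|H_2(\zeta_k)|\big)\quad\text{for all }k,
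\end{equation}
and in that case \eqref{key} at $\zeta=0$ yields
\begin{equation}\label{mass}
\frac{|a_1-a_2|}{a_1+a_2}\le\Phi(h)<1.
\end{equation}
Two measures compatible with the same $y$ satisfy \eqref{pair}. So the infimum $a_-$ and supremum $a_+$ of the compatible masses are positive and finite. The estimate $2a_+a_-/(a_++a_-)$ has relative error at most $(a_+-a_-)/(a_++a_-)\le\Phi(h)$.

For the converse, note that $W$ maps $|t|\le\eta$ onto the disk with center $(1+\eta^2)/(1-\eta^2)$ and radius $2\eta/(1-\eta^2)$. That is,
\begin{equation}\label{disk}
\{W(t):|t|\le\eta\}=\{w:|\sqrt{1-\delta^2}\,w-1|\le\delta\},\qquad\delta=\Phi(\eta).
\end{equation}
Given a real admissible $b$, define positive measures $\mu_\pm$ by
\begin{equation}\label{mupm}
H_{\mu_\pm}=W(\pm b).
\end{equation}
Then $y_k^*/F_{\mu_\pm}(z_k)=\sqrt{1-\delta_k^2}\,W(\mp b(\zeta_k))$, so by \eqref{disk} both are compatible with $y^*$. Choose $b(0)=h$. The masses are $W(h)$ and $W(-h)$, and any number has relative error at least
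\[
\frac{W(h)-W(-h)}{W(h)+W(-h)}=\Phi(h)
\]
for one of them.
\end{proof}

\begin{remark}
If all $\delta_k=0$, Schwarz's lemma shows that $h$ is the product of $|\zeta|$ over the distinct points among $\zeta_k,\bar\zeta_k$. For a symmetric list, no nonlinear method therefore improves on \eqref{alpha}. For a sequence of distinct points with exact values, $E\to0$ if and only if $\sum(1-|\zeta_k|)=\infty$.
\end{remark}

\begin{remark}
The value $y_k^*$ depends only on $z_k$ and $\delta_k$. Hence it does not help to choose each frequency after seeing the earlier readings. If such a procedure is fed \eqref{ystar}, it selects some list of points, and the measures \eqref{mupm} for that list are both consistent with the entire run.
\end{remark}

\begin{remark}
Adjoining conjugate points does not change $h$. For a symmetric list the word ``real'' can be dropped from \eqref{main}: rotate $b$ so that $b(0)\ge0$, and average it with $\overline{b(\bar\zeta)}$. By Pick's theorem, $h$ is then the largest $w_0\ge0$ for which there are $|w_k|\le\eta_k$ making
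\[
\left[\frac{1-w_j\bar w_k}{1-\zeta_j\bar\zeta_k}\right]_{j,k=0}^m,\qquad\zeta_0=0,
\]
positive semidefinite. This is a finite convex problem. For real points and a common tolerance, $h$ is the quantity studied in \cite{O1,O2}, so those results now apply to Markov functions.
\end{remark}

\section{What is lost by using a single input signal}

One would like $L=E$ always to hold. It holds for inexact values at real points but fails in general, and the extent of the failure can be determined. Among the points with $\delta_k>0$, let $\vartheta\in[0,\pi)$ be the largest angle that $I$ subtends at $z_k$, and let $r$ be the largest $|\zeta_k|$. If there are no such points, put $\vartheta=r=0$.

\begin{theorem}
With $\ell=\log\frac1{1-r}$,
\begin{equation}\label{loss}
E\le L\le\min\left\{\frac1{\cos(\vartheta/2)},\ 3+\frac{2\ell}\pi\right\}E.
\end{equation}
In particular $L=E$ if every point with $\delta_k>0$ is real. The constant $2/\pi$ is best possible: as $r\to1$ there are finite lists on the ellipse $|\zeta|=r$, each with a common tolerance, for which $L=1$ while $E\sim\pi/(2\ell)$.
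\end{theorem}

\begin{proof}
The error $e(\alpha)$ in \eqref{L} is the maximum of
\[
\nu(I)-\Re\sum_k\alpha_kF_\nu(z_k)+\sum_k\delta_k|\alpha_k|\int\frac{d\mu(\lambda)}{|\lambda-z_k|}
\]
over the weak-$*$ compact convex set of pairs $(\mu,\nu)$ in which $\mu$ is a probability measure and $-\mu\le\nu\le\mu$. This expression is continuous and affine in $(\mu,\nu)$, and continuous and convex in $\alpha$. By the minimax theorem \cite{Sion} we may minimize over $\alpha$ first. We obtain a pair with
\begin{equation}\label{dual}
\nu(I)=L,\qquad |H_\nu(\zeta_k)|\le\delta_k\int|H_\lambda(\zeta_k)|\,d\mu(\lambda)\quad\text{for all }k.
\end{equation}
Suppose that a measure $\mu'\ge\mu$ satisfies
\begin{equation}\label{major}
|H_{\mu'}(\zeta_k)|\ge\int|H_\lambda(\zeta_k)|\,d\mu(\lambda)\quad\text{whenever }\delta_k>0.
\end{equation}
Then the nonnegative measures $\mu'\pm\nu$ satisfy \eqref{pair}. Neither is zero, since \eqref{pair} with $\delta_1<1$ would force the other to be zero too. So \eqref{mass} gives $L\le a(\mu')E$. We make two choices of $\mu'$.

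First, when $\delta_k>0$ the numbers $1/(\lambda-z_k)$ lie in a sector of opening at most $\vartheta$. Hence $\mu'=\mu/\cos(\vartheta/2)$ satisfies \eqref{major}.

Second, put $c=2(1+r^2)/(1-r^2)$ and
\[
K(w)=\Big(1+\frac4\pi\Big)w+\frac2\pi\,w\log\Big(1+\frac cw\Big),\qquad\Re w>0.
\]
Since $w\log(1+c/w)=\int_0^cw\,dt/(w+t)$, the function $K(w)-w$ has positive real part. Let $w=x+i\xi=W(t)$ with $|t|\le r$. Then $|w|^2+1\le cx$, so $\xi^2\le cx$. For $\xi>0$,
\[
\Re\big[w\log(1+c/w)\big]\ge\xi\big(\arg w-\arg(w+c)\big)\ge\xi\Big(\frac\pi2-\frac x\xi-\frac\xi c\Big)\ge\frac{\pi\xi}2-2x.
\]
The case $\xi<0$ is symmetric and $\xi=0$ is immediate. Therefore $\Re K(w)\ge x+|\xi|\ge|w|$. Define $\mu'$ by
\[
H_{\mu'}(\zeta)=\frac12\int\big[K(W(e^{i\phi}\zeta))+K(W(e^{-i\phi}\zeta))\big]\,d\mu(\lambda),\qquad\lambda=\cos\phi.
\]
The function $H_{\mu'}-H_\mu$ is real and has positive real part, so $\mu'\ge\mu$. By \eqref{kernel}, condition \eqref{major} holds. As $1+c\le3/(1-r)$,
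\[
a(\mu')=K(1)\le1+\frac4\pi+\frac2\pi(\log3+\ell)<3+\frac{2\ell}\pi.
\]
This proves \eqref{loss}.

For sharpness let $\epsilon=1/\ell$, and consider the arc $\zeta=re^{i\theta}$, $\epsilon\le\theta\le\pi-\epsilon$. Put
\[
\Lambda(\zeta)=\frac1\pi\int_0^\pi|H_{\cos\phi}(\zeta)|\,d\phi.
\]
For $|\phi-\theta|\le\epsilon$ we have $|W(e^{i\phi}\zeta)|=O(1/\epsilon)$ and $|W(e^{-i\phi}\zeta)|\ge2/(1-r+|\phi-\theta|)-1$. So, uniformly on the arc,
\[
\Lambda(\zeta)\ge\frac2\pi\log\frac{\epsilon}{1-r}-O(1)=(1-o(1))\frac{2\ell}\pi.
\]
Choose $\delta\sim\pi/(2\ell)$ with $\delta\Lambda\ge1$ on the arc. For any list on the arc, write $\alpha_k/(\lambda-z_k)=c_kH_\lambda(\zeta_k)$. Averaging the expression in \eqref{L} over $\phi$ gives
\[
e(\alpha)\ge\Big|\Re\sum c_k-1\Big|+\sum|c_k|\ge1.
\]
As $e(0)=1$, we get $L=1$.

On the other hand, let $\eta=\Phi^{-1}(\delta)$. A real $b:\D\to\overline\D$ bounded by $\eta$ on the arc is also bounded by $\eta$ on its mirror image. Subharmonicity of $\log|b|$ gives $|b(0)|\le\eta^{1-2\epsilon/\pi}=(1+o(1))\eta$. By Montel's theorem, a sufficiently dense finite subset of the arc has $h\le(1+o(1))\eta$, and so $E\le(1+o(1))\delta$. The matching lower bound on $E$ follows from \eqref{loss}.
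\end{proof}

\begin{remark}
If the points lie outside the open unit disk of the $z$-plane, then $\vartheta\le\pi/2$, and a single signal loses at most a factor $\sqrt2$. Close to the spectrum, by contrast, every linear formula may be useless although the same readings determine the mass accurately.
\end{remark}

\section{Choosing the frequencies and their amplitudes}

The coefficients \eqref{alpha} remain good in the presence of errors, provided that some frequencies are discarded. We select the others by a rule modeled on Fekete points. Let
\[
g(\zeta,\xi)=\log\left|\frac{1-\bar\xi\zeta}{\zeta-\xi}\right|
\]
be the Green function of $\D$. For $J\subset\{1,\dots,m\}$ put $\rho_J=\prod_{k\in J}|\zeta_k|$, and call $J$ \emph{separated} if
\begin{equation}\label{sep}
\sum_{j\in J\setminus\{k\}}g(\zeta_j,\zeta_k)\le\log\frac1{\eta_k}\quad\text{for all }k\in J.
\end{equation}
Let $\alpha^J$ be the coefficients \eqref{alpha} for the points of $J$, extended by zero.

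\begin{theorem}
Suppose that the list is symmetric and all $\delta_k>0$. Every separated $J$ satisfies
\begin{equation}\label{upper}
L\le e(\alpha^J)\le\Phi(\rho_J)\Big(1+4\sum_{k\in J}|\zeta_k|^{-1}\Big).
\end{equation}
If $J$ maximizes
\begin{equation}\label{fek}
\sum_{k\in J}\log\frac1{\eta_k}-\sum_{j,k\in J,\ j<k}g(\zeta_j,\zeta_k)
\end{equation}
over all subsets, then $J$ is separated and $E\ge\Phi(\rho_J)$.
\end{theorem}

\begin{proof}
By Proposition 1, the first term in \eqref{L} is at most $\Phi(\rho_J)$. By \eqref{alpha}, \eqref{sep} and $\delta_k\le2\eta_k$,
\[
\frac{\delta_k|\alpha^J_k|}{|\lambda-z_k|}\le\Phi(\rho_J)\frac{1-|\zeta_k|^2}{|\zeta_k|}|H_\lambda(\zeta_k)|\le\Phi(\rho_J)\frac{(1+|\zeta_k|)^2}{|\zeta_k|}.
\]
This proves \eqref{upper}.

Removing a point from a maximizer cannot increase \eqref{fek}, which gives \eqref{sep}. Nor can adding a point. Hence the Blaschke product $B$ with zeros $\zeta_j$, $j\in J$, satisfies $|B(\zeta_k)|\le\eta_k$ for all $k$. By Remark 3, $h\ge|B(0)|=\rho_J$.
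\end{proof}

Now let the accessible points form a nonempty compact subset of $\C\setminus I$, symmetric about the real axis, with image $\Gamma\subset\D\setminus\{0\}$ in the variable $\zeta$. Let $E_m(\delta)$ and $L_m(\delta)$ be the infima of $E$ and $L$ over symmetric lists of at most $m$ accessible points with common tolerance $\delta$. For a finite positive measure $\sigma$ on $\Gamma$ put $U^\sigma(\zeta)=\int g(\zeta,\xi)\,d\sigma(\xi)$, and define
\begin{equation}\label{gamma}
\gamma(t)=\sup\{U^\sigma(0):\ \sigma(\Gamma)\le t,\ U^\sigma\le1\text{ in }\D\}.
\end{equation}

\begin{theorem}
If $\delta\to0$ and $m/\log(1/\delta)\to t\in(0,\infty]$, then
\[
E_m(\delta)=\delta^{\gamma(t)+o(1)},\qquad L_m(\delta)=\delta^{\gamma(t)+o(1)}.
\]
\end{theorem}

\begin{proof}
Write $S=\log(1/\Phi^{-1}(\delta))\sim\log(1/\delta)$. It suffices to bound $E_m$ from below and $L_m$ from above.

Take any sequence of permitted lists, and let $J$ maximize \eqref{fek}. As $g$ has a positive lower bound on $\Gamma\times\Gamma$, \eqref{sep} gives $|J|=O(S)$. Let $\sigma_S$ place mass $1/S$ at each point of $J$. Every subsequence has a further subsequence converging weak-$*$ to some $\sigma$, and $\sigma(\Gamma)\le t$. For $k\in J$ and fixed $N$,
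\[
\int\min\{g(\zeta_k,\xi),N\}\,d\sigma_S(\xi)\le1+N/S.
\]
The truncated kernel is continuous, and each point of the support of $\sigma$ is a limit of such points $\zeta_k$. Letting $S\to\infty$ and then $N\to\infty$ gives $U^\sigma\le1$ on the support. By the maximum principle for Green potentials \cite[Section II.5]{ST}, this bound holds throughout $\D$. Hence
\[
S^{-1}\log(1/\rho_J)=U^{\sigma_S}(0)\to U^\sigma(0)\le\gamma(t).
\]
Since $E\ge\Phi(\rho_J)\ge\rho_J$, the lower bound follows.

For the upper bound take any $\sigma$ allowed in \eqref{gamma}. We may assume $\sigma\ne0$, because $L\le1$. Average $\sigma$ with its reflection and multiply by a constant slightly less than one. We may thus suppose that it is symmetric, that $\sigma(\Gamma)<t$, and that $U^\sigma<1$. It has no atoms, as its potential is finite.

Let $\sigma_0$ and $\sigma_+$ be its restrictions to the real axis and to the open upper half-plane. Draw $\lfloor S\sigma_0(\Gamma)\rfloor$ and $\lfloor S\sigma_+(\Gamma)\rfloor$ independent points from the corresponding probability measures, and adjoin their conjugates. For small $\delta$ this gives at most $m$ points, almost surely distinct.

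Condition on one drawn point being $\xi$. By the law of large numbers, the sum of $g(\xi,\cdot)$ over the other points, divided by $S$, tends in probability to $U^\sigma(\xi)<1$. (For nonreal $\xi$, the one finite term $g(\xi,\bar\xi)$ does not affect the limit.) By dominated convergence in $\xi$, the expected number of points violating \eqref{sep} is $o(S)$. Also $S^{-1}\sum g(0,\zeta_k)\to U^\sigma(0)$ in probability.

We can therefore choose configurations with only $o(S)$ violating points for which this last limit holds. Delete the violating points. Since $g\ge0$, what remains is a separated symmetric set $J$. Since $g(0,\cdot)$ is bounded on $\Gamma$, we have $\log(1/\rho_J)=S\,U^\sigma(0)+o(S)$. Now \eqref{upper} gives $L_m(\delta)\le O(S)\rho_J$, and we take the supremum over $\sigma$.
\end{proof}

\begin{remark}
Suppose $\Gamma$ has positive capacity. Normalize its Green equilibrium measure so that the potential is $1$ quasi-everywhere on $\Gamma$, and let $t_*$ be its mass. By the domination principle \cite[Section II.5]{ST}, this measure is extremal in \eqref{gamma} for $t\ge t_*$. Then $\gamma(t)$ is the harmonic measure of $\Gamma$ at $0$ in $\D\setminus\Gamma$. So using more than about $t_*\log(1/\delta)$ points does not improve the exponent. The final exponent is $1$ exactly when the accessible set separates $I$ from infinity, which is the situation exploited in \cite{MMP2}. For the ellipse $|\zeta|=r$, the uniform measures give $\gamma(t)=\min\{t\log(1/r),1\}$.
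\end{remark}

\begin{remark}
On the accessible set, $|F_\mu|$ lies between fixed positive multiples of $a(\mu)$, by \eqref{kernel}. Theorem 4 therefore also holds for additive errors of size at most $\delta\,a(\mu)$.
\end{remark}

\section{Using known moments, and an application to the volume fraction}

Let $\mu$ now be a probability measure, with moments $M_j=\int\lambda^jd\mu$. Fix $n\ge1$. Let $E^{(n)}$ be the least worst-case absolute error of an estimate of $M_n$ made from $M_1,\dots,M_{n-1}$ and a compatible $y$. The worst case is taken over all $\mu$ and $y$.

\begin{theorem}
For arbitrary points and tolerances, $E^{(n)}=2^{1-n}h_n$, where $h_n$ is the maximum of $|b_n|$ over real admissible functions $b(\zeta)=b_n\zeta^n+O(\zeta^{n+1})$.
\end{theorem}

\begin{proof}
We have $H_\lambda(\zeta)=1+2\sum_{j\ge1}T_j(\lambda)\zeta^j$, where $T_j(\lambda)=2^{j-1}\lambda^j+\cdots$ is the Chebyshev polynomial. So two probability measures share $M_1,\dots,M_{n-1}$ exactly when $H_1-H_2=O(\zeta^n)$. In that case the coefficient of $\zeta^n$ is $2^n\Delta$, where $\Delta$ is the difference of their $n$th moments.

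If they are also compatible with the same $y$, the function \eqref{b} is admissible and equals
\[
\frac{H_1-H_2}{(\sqrt{H_1}+\sqrt{H_2})^2}=2^{n-2}\Delta\,\zeta^n+O(\zeta^{n+1}).
\]
Thus $|\Delta|\le2^{2-n}h_n$, and the midpoint of the range of possible $M_n$ has error at most $2^{1-n}h_n$.

Conversely, for an extremal $b$ we have $W(\pm b)=1\pm2b_n\zeta^n+O(\zeta^{n+1})$. So the measures \eqref{mupm} are probability measures with the same lower moments, both are compatible with $y^*$, and $|\Delta|=2^{2-n}h_n$.
\end{proof}

For exact values on a symmetric list, $h_n=\prod|\zeta_k|$. This is again the classical Chebyshev value, and it replaces the bound $2^{1-n}/(2d_{\min})^m$ of \cite{MMP1}.

The case $n=1$ settles the volume fraction problem with the physical constraints on the measure included. Consider antiplane shear, or conductivity, in a composite of two isotropic phases with moduli $G_1,G_2$. No symmetry of the composite is assumed. Let $G_*$ be the diagonal element of the effective tensor along the applied field. It is known \cite{GP,Mil} that
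\[
1-\frac{G_*}{G_2}=\int_{[0,1)}\frac{d\tau(x)}{s-x},\qquad s=\frac{G_2}{G_2-G_1},\qquad\int\frac{d\tau(x)}{1-x}\le1,
\]
where $\tau\ge0$ has mass $f_1$, the volume fraction of phase 1. Put $\lambda=2x-1$ and $d\mu=d\tau/(1-x)$, and place the missing mass at $\lambda=1$. Then $\mu$ is a probability measure, $f_1=(1-M_1)/2$, and
\begin{equation}
G_*=\int\left(\frac{1-\lambda}{2G_1}+\frac{1+\lambda}{2G_2}\right)^{-1}d\mu(\lambda)=\frac{2G_1G_2}{G_1-G_2}F_\mu(z),\qquad z=\frac{G_1+G_2}{G_2-G_1}.
\end{equation}
Every finitely supported $\mu$ is realized by a laminate. It consists of slabs parallel to the field, each layered perpendicular to the field on a much finer scale. By Carath\'eodory's convexity theorem, the measures $\mu_\pm$ can be replaced by finitely supported ones with the same mass, first moment and values $F(z_k)$.

Consequently, \emph{if $G_*$ is measured with relative tolerances $\delta_k$, the least worst-case absolute error in $f_1$ is exactly $h_1/2$.} For exact measurements it is
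\begin{equation}
\frac12\prod_k\left|\frac{1-\sqrt{G_1(\omega_k)/G_2(\omega_k)}}{1+\sqrt{G_1(\omega_k)/G_2(\omega_k)}}\right|,
\end{equation}
with principal square roots, after the list of distinct contrasts has been closed under conjugation.

\section{Predicting the response at a frequency that was not applied}

Let the list be symmetric, and let $z_0=(\zeta_0+1/\zeta_0)/2$ with $0<|\zeta_0|<1$. Let $E(z_0)$ be the least worst-case relative error in predicting $F_\mu(z_0)$ from $y$, over all nonzero positive measures. Write $h_\R$ and $h_\C$ for the maxima of $|b(\zeta_0)|$ over real admissible functions and over all admissible functions.

In the plane, pairwise distances no longer determine the best estimate, so we need a substitute for \eqref{b} that involves several measures. Its construction was suggested by Lempert's left inverses of extremal disks \cite{Lem}.

\begin{theorem}
We have $\Phi(h_\R)\le E(z_0)\le\Phi(h_\C)\le2\Phi(h_\R)$. If $z_0$ is real, then $E(z_0)=\Phi(h_\R)$. If all $\delta_k=0$, then for every $z_0$,
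\[
E(z_0)=\Phi\left(\prod_{k=1}^m\left|\frac{\zeta_0-\zeta_k}{1-\bar\zeta_k\zeta_0}\right|\right).
\]
\end{theorem}

\begin{proof}
A prediction with relative error at most $\epsilon$ for both measures \eqref{mupm} forces $|H_{\mu_+}-H_{\mu_-}|\le\epsilon(|H_{\mu_+}|+|H_{\mu_-}|)$ at $\zeta_0$. For this pair \eqref{b} returns $b$, so \eqref{key} gives the lower bound.

For the upper bound fix $y$. The predictions with relative error at most $\Phi(h_\C)$ for one compatible measure form a compact disk. It therefore suffices to treat finitely many compatible measures $\mu_1,\dots,\mu_N$. Put $w_j=1/H_{\mu_j}$, which has positive real part, and
\[
s=\min_{c\in\C\setminus\{0\}}\max_j|W^{-1}(cw_j(\zeta_0))|.
\]
The maximum is less than $1$ at $c=1$ and tends to $1$ as $c\to0$ or $\infty$. So the minimum is attained at some $c$, and $s<1$. By \eqref{disk}, the number $c\sqrt{1-\Phi(s)^2}$ predicts each $H_{\mu_j}(\zeta_0)$ with relative error at most $\Phi(s)$. It remains to prove $s\le h_\C$, and we may assume $s>0$.

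Keep only the indices attaining the maximum, and write $cw_j(\zeta_0)=W(su_j)$ with $|u_j|=1$. The derivative of $\log W^{-1}(cw_j(\zeta_0))$ with respect to $\log c$ is $(\bar u_j/s-su_j)/2$. By minimality, some convex combination of these derivatives, with weights $p_j$, vanishes. Since $s<1$, this forces $\sum p_ju_j=0$.

For a vector $v$ with all $\Re v_j>0$, consider the polynomial
\[
Q_v(\beta)=\sum_jp_j\bar u_j(1-u_j\beta)^2v_j.
\]
On $|\beta|=1$ it equals $-\beta\sum p_j|1-u_j\beta|^2v_j$. The last sum has positive real part, as $\sum p_j|1-u_j\beta|^2=2$. By the argument principle, $Q_v$ has exactly one zero $\Psi(v)$ in $\D$. This zero is simple, so it is analytic in $v$, and proportional vectors give the same zero. From $\sum p_ju_j=0$ we find
\[
\Psi(1,\dots,1)=0,\qquad\Psi\big((W(su_j))_j\big)=s.
\]
Schwarz's lemma in the polydisk now gives $|\Psi((W(t_j))_j)|\le\max_j|t_j|$.

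Set $b(\zeta)=\Psi((w_j(\zeta))_j)$. By \eqref{compat} and \eqref{disk}, the vector $(w_j(\zeta_k))_j$ is proportional to some $(W(t_j))_j$ with all $|t_j|\le\eta_k$. So $b$ is admissible and $b(\zeta_0)=s$, as required.

Finally, let $b$ be admissible and put $b^*(\zeta)=\overline{b(\bar\zeta)}$. Then $(b+b^*)/2$ and $(b-b^*)/(2i)$ are real and admissible. Hence $h_\C\le2h_\R$, and $\Phi(h_\C)\le2\Phi(h_\R)$ because $\Phi(x)/x$ decreases. For real $\zeta_0$, rotating $b$ so that $b(\zeta_0)\ge0$ shows that $h_\C=h_\R$. For exact values, both maxima are attained by the real Blaschke product with zeros $\zeta_1,\dots,\zeta_m$.
\end{proof}

\begin{remark}
The formula $E(z_0)=\Phi(h_\R)$ can fail for nonreal $z_0$ and positive tolerances. Let $\epsilon\to0$, and for $k=1,2,3$ take
\[
\theta_k=\frac\pi4+\frac{2\pi k}3,\qquad\zeta_k=\epsilon\tan\theta_k,\qquad\eta_k=\frac{\epsilon^{3/2}}{|\cos\theta_k|},\qquad\zeta_0=i\epsilon.
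\]
A real admissible function has $b(\epsilon x)=\epsilon^{3/2}(c_0+c_1x)+O(\epsilon^2)$ for bounded $x$, with $|c_0\cos\theta_k+c_1\sin\theta_k|\le1+o(1)$. These constraints describe a regular hexagon, so $\Phi(h_\R)\le(4/\sqrt3+o(1))\epsilon^{3/2}$. Now consider the three functions
\[
H_j(\zeta)=W\big(1.3\,\epsilon^{3/2}(\cos\theta_j+\epsilon^{-1}\zeta\sin\theta_j)\big).
\]
Their values at $\zeta_k$ are real, close to $1$, and spread over a length $(3.9+o(1))\eta_k$, while $2\delta_k\sim4\eta_k$. So they are compatible with a common $y$. Their values at $\zeta_0$ are $1+2.6\,\epsilon^{3/2}e^{i\theta_j}+O(\epsilon^3)$. Hence $E(z_0)\ge(2.6-o(1))\epsilon^{3/2}$, and $2.6>4/\sqrt3$.

Two quantities thus remain known only within the stated factors: $E(z_0)$ for nonreal $z_0$ and inexact values, and $L$ when inexact values are taken at nonreal points.
\end{remark}

\end{document}
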